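\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[The Cartan-Hadamard conjecture for small volumes]{An elementary proof of the Cartan-Hadamard conjecture for small volumes under a Ricci curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Agnoletto, Da Silva, Nardulli, and Resende: in a Cartan-Hadamard manifold with $\Sec_g\leq\bar k\leq0$ and $\Ric_g\geq(n-1)\underline k$, sets of small volume satisfy the sharp isoperimetric inequality of the space form of curvature $\bar k$, with equality only for copies of its geodesic balls. One estimate gives both the inequality and the rigidity, for all $n\geq2$ and all $\bar k\leq0$. Neither existence nor regularity of isoperimetric regions is used.
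\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a Cartan-Hadamard manifold, that is, complete, simply connected, and of nonpositive sectional curvature. Write $\bbM^n_k$ for the simply connected space form of curvature $k$, and $I_k(v)$ for the perimeter of its geodesic balls of volume $v$. According to the \emph{generalized} Cartan-Hadamard conjecture, the bound $\Sec_g\leq\bar k\leq0$ forces every set of volume $v$ in $M$ to have perimeter at least $I_{\bar k}(v)$.

The purpose of this note is to prove the following small volume case, due to Agnoletto, Da Silva, Nardulli, and Resende \cite[Theorem 1.1]{ADNR1}, by elementary means.

\begin{theorem}\label{thm:main}
Suppose that the Cartan-Hadamard manifold $(M^n,g)$ satisfies $\Sec_g\leq\bar k\leq0$ and $\Ric_g\geq(n-1)\underline k$. There is $v_0=v_0(n,\underline k)>0$ such that every set $E\subset M$ of finite perimeter and volume $v\in(0,v_0]$ satisfies
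\[
P(E)\geq I_{\bar k}(v).
\]
If equality holds, then, up to a null set, $E$ is a geodesic ball of $M$ and is isometric to a geodesic ball of $\bbM^n_{\bar k}$.
\end{theorem}

\begin{remark}
The statement in \cite{ADNR1} has the isoperimetric profile of $\bbM^n_{\bar k}$ in place of $I_{\bar k}$. That profile is at most $I_{\bar k}$ by definition (in fact they coincide), so both assertions of \cite[Theorem 1.1]{ADNR1} follow. The proof gives $v_0=c(n)|\underline k|^{-n/2}$. We do not treat the extension to Alexandrov spaces that is also considered in \cite{ADNR1}.
\end{remark}

\subsection{Brief history of the problem}
The classical cases of the conjecture are $n=2$, by Weil \cite{Weil} and Bol \cite{Bol}, $n=3$, by Kleiner \cite{Kleiner}, and $n=4$ with $\bar k=0$, by Croke \cite{Croke}. For small regions, Morgan and Johnson \cite{MJ} and Druet \cite{Druet} obtained the comparison under additional curvature hypotheses, such as a strict upper bound. In September 2026, Chen, Ghomi, and Wang \cite{CGW} settled the case $\bar k=0$ for $n\leq9$, and Theorem~\ref{thm:main} appeared in \cite{ADNR1}.

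Shortly afterwards, OpenAI \cite{OpenAI} proved the inequality for all volumes and dimensions with no lower curvature bound, together with rigidity for bounded sets when $\bar k=0$. Rigidity for $\bar k<0$ was added in \cite{ADNR2}. Lytchak \cite{Lytchak} streamlined OpenAI's companion proof of the Euclidean filling inequality in $\mathrm{CAT}(0)$ spaces, and determined its equality case.

\subsection{What is simpler?}
All of these proofs in arbitrary dimension first produce a minimizer and then analyze it. In \cite{ADNR1}, the minimizer lives in an Alexandrov limit space, and a version of Allard's theorem shows that its boundary is a graph over a sphere. The arguments of \cite{OpenAI,ADNR2,Lytchak} reach all volumes, which ours does not. They need a possibly singular extremal hypersurface or cycle, a critical Yamabe-type variational problem, and a separate treatment of low dimensions. Of these three works, only \cite{ADNR2} covers the equality case for $\bar k<0$, and it builds on \cite{ADNR1}.

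Here we work with the given set itself. The ingredients are the Hessian comparison theorem, the basic calculus of sets of finite perimeter, the Euclidean isoperimetric theorem, and the linear Poisson equation on the round sphere. No result from the papers above is used.

\subsection{Overview of the proof}
After rescaling, $E$ has the volume of the Euclidean unit ball and the curvature is close to zero. There are two steps.
\begin{enumerate}
\item In Section~\ref{sec:annulus} we prove the theorem for sets whose boundary lies in a thin annulus about a suitable center. The boundary need not be a graph. We compare with the model one ray at a time, and recover the resulting loss by applying the divergence theorem to one vector field tangent to the spheres.
\item In Sections~\ref{sec:reduction} and~\ref{sec:trap} we show that a set with $P(E)\leq I_{\bar k}(|E|)$ can be cut down to such a set, and that any nontrivial cut would violate the inequality of step (1).
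\end{enumerate}

Several ideas are borrowed. That the monotone polar Jacobian adds more perimeter than its extra volume requires was observed for $C^1$-small graphs in \cite[Section 4]{ADNR1}, which is the closest earlier work; see \cite{GS} for a related result when $\bar k=0$. Centering a set in order to use the spectral gap of the sphere is Fuglede's method \cite{Fuglede}; see \cite{BDS} for hyperbolic space, and \cite{FJ} for centers defined by a potential. In $\R^n$, Hensel and Laux \cite{HL} used a calibration argument to obtain Fuglede-type estimates without regularity theory; see also \cite{FZ}. The localization and truncation arguments are standard, cf.\ \cite{BM,Lions,FMP}. The contribution of this note is their combination in Proposition~\ref{prop:annulus}, which removes the graph hypothesis and with it the need for minimizers.

\subsection{AI disclosure}
This note, including its proofs, was written by an AI model.

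\section{Notation}

We put $m=n-1$ and let $\omega$ be the volume of the unit ball of $\R^n$. We write $|E|$ for the Riemannian volume, $P(E;U)$ for the perimeter of $E$ in $U$, $\partial^*E$ for the reduced boundary, and $B_r(p)$ for geodesic balls. Sets that differ by a null set are identified. The constants $C$, and those implicit in $O(\cdot)$, depend only on $n$ unless a subscript indicates otherwise.

Polar coordinates at $p$ are $(r,\theta)\mapsto\exp_p(r\theta)$, where $\theta$ ranges over the unit sphere $\bbS\subset T_pM$. This sphere carries the round metric $\sigma$ and has area $n\omega$. Integrals over $\bbS$, and the operators $\nabla$ and $\Delta$ on functions of $\theta$, refer to $\sigma$.

For $k\leq0$, let $s_k$ solve $s''+ks=0$ with $s(0)=0$ and $s'(0)=1$. Define $V_k$ and the increasing function $\varphi_k$ by
\[
V_k(r)=\int_0^rs_k(t)^m\,dt,\qquad \varphi_k(V_k(r))=s_k(r)^m .
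\]
Then $I_k(v)=n\omega\,\varphi_k(v/(n\omega))$. Since $(s_k')^2-s_ks_k''=1$, we have
\begin{equation}\label{eq:phi}
\varphi_k'(V_k(r))=m\,\frac{s_k'(r)}{s_k(r)},\qquad
\varphi_k''(V_k(r))=-\frac{m}{s_k(r)^{m+2}} .
\end{equation}
A \emph{model ball} is a ball $B_R(p)\subset M$ on which $g=dr^2+s_k(r)^2\sigma$. It is isometric to a ball of $\bbM^n_k$, so its perimeter is $I_k(|B_R(p)|)$.

\section{Preliminary results}

Throughout this section $M$ is a Cartan-Hadamard manifold with $-\epsilon\leq\Sec_g\leq k\leq0$, where $0\le\epsilon\leq1$. We first state the classical facts that we use.

\subsection{Comparison}
In polar coordinates at any point, write $g=dr^2+s_k(r)^2Q_r$. By Hessian comparison \cite[Chapter 6]{Petersen}, the metrics $Q_r$ on $\bbS$ are nondecreasing in $r$, and
\begin{equation}\label{eq:Q}
\sigma\leq Q_r\leq\frac{s_{-\epsilon}(r)^2}{s_k(r)^2}\,\sigma .
\end{equation}
Thus the volume element is $q\,s_k^m\,dr\,d\sigma$, where $q(r,\theta)=(\det_\sigma Q_r)^{1/2}$ is at least $1$ and is nondecreasing in $r$. Also, in normal coordinates on any ball of radius $L$, distances, volumes, and perimeters agree with the Euclidean ones up to factors $1+O_L(\epsilon)$.

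\subsection{Sets of finite perimeter}
Besides the divergence theorem, we use the following facts.
\begin{enumerate}
\item[(a)] A sequence of sets in $\R^n$ with locally bounded perimeters subconverges in $L^1_{\rm loc}$, and perimeter is lower semicontinuous \cite[Chapter 12]{Maggi}.
\item[(b)] A set of finite volume in $\R^n$ has $P(E)\geq n\omega^{1/n}|E|^{m/n}$, with equality only for balls \cite[Theorem 14.1]{Maggi}.
\item[(c)] For every $x$ and almost every $t$, the perimeter measures of $E\cap B_t(x)$ and $E\setminus B_t(x)$ are the respective restrictions of that of $E$, each plus $\cH^m$ restricted to $E\cap\partial B_t(x)$. This last piece has mass $\frac d{dt}|E\cap B_t(x)|$ \cite[Lemma 15.12]{Maggi}.
\item[(d)] For a $BV$ function of $(r,\theta)$, almost every restriction to a line $\theta=\mathrm{const}$ is $BV$, and the total variation measure of the partial derivative in $r$ is the integral over $\theta$ of the total variation measures of these restrictions \cite[Theorems 3.103 and 3.107]{AFP}.
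\end{enumerate}

\subsection{The Poisson equation}
If $u\in L^\infty(\bbS)$ has mean zero, then $\Delta\psi=u$ has a solution $\psi\in W^{2,n}(\bbS)\subset C^1(\bbS)$ with $\|\nabla\psi\|_\infty\leq C\|u\|_\infty$ \cite[Chapter 9]{GT}. The eigenvalues of $-\Delta$ are $0,\,n-1,\,2n,\dots$, and the first two eigenspaces consist of the constants and the linear functions. Therefore
\begin{equation}\label{eq:gap}
\int_\bbS|\nabla\psi|^2\leq\frac1{2n}\int_\bbS u^2
\qquad\text{if, in addition, }\int_\bbS u\,\theta=0 .
\end{equation}

\subsection{Localization}
The next lemma says that a set with small perimeter has much of its volume in one ball.

\begin{lemma}\label{lem:loc}
Let $L\geq1$, let $G\subset M$ have finite perimeter and $0<|G|<\infty$, and put $\mu=\sup_x|G\cap B_L(x)|$. Then
\[
n\Bigl(\frac\omega\mu\Bigr)^{1/n}|G|\leq\bigl(1+O_L(\epsilon)\bigr)\Bigl(P(G)+\frac{n+1}L\,|G|\Bigr).
\]
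\end{lemma}

\begin{proof}
Apply (b) to $G\cap B_t(x)$ in normal coordinates at $x$, and then (c). For almost every $t<L$ this gives
\[
n\Bigl(\frac\omega\mu\Bigr)^{1/n}|G\cap B_t(x)|\leq\bigl(1+O_L(\epsilon)\bigr)\Bigl(P(G;B_t(x))+\frac d{dt}|G\cap B_t(x)|\Bigr).
\]
Integrate over $t\in(0,L)$ and then over $x\in M$. By Fubini's theorem, any finite measure $\lambda$ satisfies
\[
\int_M\lambda(B_t(x))\,dx=\int_M|B_t(y)|\,d\lambda(y)=\bigl(1+O_L(\epsilon)\bigr)\,\omega t^n\lambda(M)\qquad(t\leq L).
\]
Use this for the volume and perimeter measures of $G$, and divide by $\omega L^{n+1}/(n+1)$.
\end{proof}

\section{The conjecture for sets trapped in a thin annulus}\label{sec:annulus}

We say that a set $F$ is \emph{balanced at $p$} if $\int_F\theta\,d\mathrm{vol}=0$ in $T_pM$, where $\theta$ is the angular coordinate at $p$.

\begin{proposition}\label{prop:annulus}
There is $\delta=\delta(n)>0$ with the following property. Let $M$ be a Cartan-Hadamard manifold with $-\delta\leq\Sec_g\leq k\leq0$, and let $F$ be a set of finite perimeter, balanced at $p$, such that
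\[
B_{1-\delta}(p)\subset F\subset B_{1+\delta}(p).
\]
Then $P(F)\geq I_k(|F|)$, and equality holds only if $F$ is a model ball.
\end{proposition}

\begin{proof}
We use polar coordinates at $p$ and drop the subscript $k$. For $\theta\in\bbS$, let $F_\theta=\{r>0:\exp_p(r\theta)\in F\}$ and $\rho(\theta)=\operatorname{ess\,sup}F_\theta$. Define
\[
f(\theta)=\int_{F_\theta}q\,s^m\,dr,\qquad
w(\theta)=\int_{F_\theta}s^m\,dr,\qquad
a(\theta)=q(\rho,\theta)\,s(\rho)^m .
\]
So $f$ and $w$ are the volumes that $F$ has along the ray in $M$ and in the model, and $a$ is the area density of the sphere through the last point of $F$ on the ray. The mean of $f$ is $\bar f=|F|/(n\omega)$.

We have $\rho=1+O(\delta)$, and $q=1+O(\delta)$ for $r\leq2$ by \eqref{eq:Q}. Hence $a=1+O(\delta)$, while $f$, $\bar f$, $w$, and $V(\rho)$ all lie in an interval $\frac1n+O(\delta)$. On this interval, \eqref{eq:phi} gives
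\begin{equation}\label{eq:taylor}
\varphi=1+O(\delta),\qquad\varphi'=m+O(\delta),\qquad\varphi''=-m+O(\delta).
\end{equation}

\medskip
\noindent\textit{Step 1: Comparison along each ray.}
Put $b=a-\varphi(f)$ and $e=q(\rho,\theta)-1\geq0$. Since $q$ is nondecreasing in $r$,
\[
w\leq V(\rho)\qquad\text{and}\qquad0\leq f-w\leq e\,V(\rho).
\]
By \eqref{eq:taylor}, it follows that
\[
\varphi(f)\leq\varphi(w)+\Bigl(\frac mn+C\delta\Bigr)e,
\qquad
a=(1+e)\varphi(V(\rho))\geq\varphi(V(\rho))+(1-C\delta)e .
\]
As $1-\frac mn=\frac1n$, for small $\delta$ we obtain
\begin{equation}\label{eq:ray}
b\geq\bigl[\varphi(V(\rho))-\varphi(w)\bigr]+\frac e{2n}\geq0,
\qquad\text{and so}\qquad0\leq f-w\leq Cb .
\end{equation}

\medskip
\noindent\textit{Step 2: A lower bound for the perimeter.}
We claim that every $\psi\in W^{2,n}(\bbS)$ with $\|\nabla\psi\|_\infty<\frac12$ satisfies
\begin{equation}\label{eq:calib}
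P(F)\geq\int_\bbS\Bigl(a+w\,\Delta\psi-(1+C\delta)|\nabla\psi|^2\Bigr).
\end{equation}
By density we may take $\psi$ smooth. Let $\nu$ be the outer unit normal on $\partial^*F$, and let $\nu_r=\langle\nu,\partial_r\rangle$. We treat the radial and tangential parts of $\nu$ separately.

For the radial part, every bounded Borel function $h\geq0$ on $\bbS$ satisfies
\begin{equation}\label{eq:radial}
\int_{\partial^*F}h(\theta)\,|\nu_r|\,d\cH^m\geq\int_\bbS h\,a .
\end{equation}
For a smooth boundary this is the area formula for the radial projection, keeping only the last boundary point on each ray. In general, put $J=qs^m$. For a test function $\eta$ we have $\dv(\eta J^{-1}\partial_r)=J^{-1}\partial_r\eta$. Hence the derivative in $r$ of the indicator of $F$, as a distribution on $(0,\infty)\times\bbS$, is the measure $-\nu_rJ^{-1}\cH^m|_{\partial^*F}$. By (d), almost every $F_\theta$ is a finite union of intervals, and the total variation $|\nu_r|J^{-1}\cH^m|_{\partial^*F}$ is the integral over $\theta$ of the counting measures of their endpoints. One of these endpoints is $\rho(\theta)$, so integrating $hJ$ gives \eqref{eq:radial}.

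For the tangential part, consider the vector field given in polar coordinates by $Y=q^{-1}\nabla\psi$. It is tangent to the spheres about $p$, and $\dv Y=q^{-1}\Delta\psi$. Apply the divergence theorem to $F\setminus B_{1/2}(p)$. There is no flux through $\partial B_{1/2}(p)$, and $\int_\bbS\Delta\psi=0$, so
\begin{equation}\label{eq:tangential}
\int_{\partial^*F}\langle Y,\nu\rangle\,d\cH^m=\int_\bbS\bigl(w-V(\tfrac12)\bigr)\Delta\psi=\int_\bbS w\,\Delta\psi .
\end{equation}

On $\partial^*F$, \eqref{eq:Q} gives $|Y|\leq z(\theta):=(1+C\delta)|\nabla\psi(\theta)|\leq1$. By the Cauchy-Schwarz inequality,
\[
(1-z^2)|\nu_r|+\langle Y,\nu\rangle\leq\sqrt{1-z^2}\,|\nu_r|+z\sqrt{1-\nu_r^2}\leq1 .
\]
Integrate this over $\partial^*F$. Then \eqref{eq:radial} with $h=1-z^2$, \eqref{eq:tangential}, and $a\leq1+C\delta$ yield \eqref{eq:calib}.

\medskip
\noindent\textit{Step 3: The inequality.}
Let $u=f-\bar f=O(\delta)$. It has mean zero, and $\int_\bbS u\,\theta=\int_F\theta\,d\mathrm{vol}=0$ because $F$ is balanced. Solve
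\[
\Delta\psi=nu .
\]
Then $\|\nabla\psi\|_\infty\leq C\delta$, so \eqref{eq:calib} applies. We estimate its three terms. Taylor's formula at $\bar f$, \eqref{eq:taylor}, and $n\omega\,\varphi(\bar f)=I(|F|)$ give
\[
\int_\bbS a=\int_\bbS b+\int_\bbS\varphi(f)\geq\int_\bbS b+I(|F|)-\Bigl(\frac{n-1}2+C\delta\Bigr)\int_\bbS u^2 .
\]
By \eqref{eq:ray} and \eqref{eq:gap}, respectively,
\[
\int_\bbS w\,\Delta\psi=n\int_\bbS u^2-n\int_\bbS(f-w)u\geq n\int_\bbS u^2-C\delta\int_\bbS b,
\qquad
\int_\bbS|\nabla\psi|^2\leq\frac n2\int_\bbS u^2 .
\]
Since $n-\frac{n-1}2-\frac n2=\frac12$, for small $\delta$ we conclude that
\begin{equation}\label{eq:deficit}
P(F)-I(|F|)\geq\frac14\int_\bbS\bigl(b+u^2\bigr)\geq0 .
\end{equation}

\medskip
\noindent\textit{Step 4: The equality case.}
If $P(F)=I(|F|)$, then $b=u=0$ almost everywhere. By \eqref{eq:ray}, $e=0$ and $f=w=V(\rho)$, so $F_\theta=(0,\rho)$ up to a null set. As $f$ is constant, $\rho$ equals a constant $R$, and $F=B_R(p)$. From $e=0$ and the monotonicity and continuity of $q$, we get $q=1$ on $B_R(p)$. Since $Q_r\geq\sigma$, this forces $Q_r=\sigma$ for $r<R$. Thus $F$ is a model ball.
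\end{proof}

\section{Main reduction}\label{sec:reduction}

The following proposition, proved in Section~\ref{sec:trap}, replaces an almost optimal set by one to which Proposition~\ref{prop:annulus} applies.

\begin{proposition}\label{prop:trap}
Let $M_j$ be $n$-dimensional Cartan-Hadamard manifolds with $\Sec\geq-\epsilon_j$, where $\epsilon_j\to0$. Let $E_j\subset M_j$ satisfy $|E_j|=\omega$ and $\limsup_jP(E_j)\leq n\omega$. Along a subsequence, there are $\delta_j\to0$, points $p_j$, and sets $F_j$ balanced at $p_j$ such that
\[
B_{1-\delta_j}(p_j)\subset F_j\subset B_{1+\delta_j}(p_j)
\qquad\text{and}\qquad
P(F_j)+n\,|E_j\sd F_j|\leq P(E_j).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that there is $\epsilon=\epsilon(n)>0$ such that
\begin{equation}\label{eq:normalized}
-\epsilon\leq\Sec_g\leq k\leq0,\quad|E|=\omega,\quad P(E)\leq I_k(\omega)
\quad\Longrightarrow\quad E\text{ is a model ball.}
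\end{equation}
Otherwise there are counterexamples $(M_j,k_j,E_j)$ with $\epsilon_j\to0$. Then $k_j\to0$ and $I_{k_j}(\omega)\to n\omega$, so Proposition~\ref{prop:trap} provides sets $F_j$, with $|F_j|\to\omega$. By \eqref{eq:phi}, for large $j$ we have $0<I_{k_j}'\leq n-\frac12$ between $|F_j|$ and $\omega$. Together with Proposition~\ref{prop:annulus}, this gives
\[
I_{k_j}(|F_j|)\leq P(F_j)\leq I_{k_j}(\omega)-n\,|E_j\sd F_j|\leq I_{k_j}(|F_j|)-\tfrac12|E_j\sd F_j| .
\]
Hence $E_j=F_j$, and equality holds in Proposition~\ref{prop:annulus}. So $E_j$ is a model ball, a contradiction. This proves \eqref{eq:normalized}.

Now let $M$ and $E$ be as in the theorem. A Ricci curvature is a sum of $n-1$ nonpositive sectional curvatures, so $\Sec_g\geq(n-1)\underline k$. Put $\lambda=(v/\omega)^{1/n}$. In the metric $\lambda^{-2}g$, the set $E$ has volume $\omega$, and the curvature lies between $\lambda^2(n-1)\underline k$ and $k=\lambda^2\bar k$. Thus the curvature hypothesis of \eqref{eq:normalized} holds when
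\[
v\leq v_0:=\omega\Bigl(\frac{\epsilon}{(n-1)|\underline k|}\Bigr)^{n/2},
\]
with no restriction on $v$ if $\underline k=0$. Scaling back, $P(E)\leq I_{\bar k}(v)$ implies that $E$ is a model ball of curvature $\bar k$, and then $P(E)=I_{\bar k}(v)$. This proves both the inequality and the rigidity.
\end{proof}

\section{Reduction to a thin annulus}\label{sec:trap}

It remains to prove Proposition~\ref{prop:trap}. Recall that, in normal coordinates at any point of $M_j$, the metrics and distances converge locally uniformly to the Euclidean ones.

\subsection{The sets are close to balls}
Fix $L\geq4n$. By Lemma~\ref{lem:loc}, for large $j$ some ball of radius $L$ contains a part of $E_j$ of volume at least $\omega(1+2/L)^{-n}>\omega/2$. Let $o_j$ be the center of such a ball for $L=4n$. Any two balls that each contain more than half of $E_j$ intersect. Therefore
\begin{equation}\label{eq:tight}
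\liminf_j|E_j\cap B_{3L}(o_j)|\geq\omega(1+2/L)^{-n}\qquad\text{for every }L\geq4n .
\end{equation}
By (a), in normal coordinates at $o_j$ a subsequence of $E_j$ converges in $L^1_{\rm loc}$ to a set in $\R^n$ of perimeter at most $n\omega$. This set has volume $\omega$ by \eqref{eq:tight}, so it is a unit ball by (b). After moving $o_j$ to the point with the coordinates of its center, we have
\begin{equation}\label{eq:close}
|E_j\sd B_1(o_j)|\longrightarrow0 .
\end{equation}

\subsection{Truncation}
Fix a large $j$, and write $E=E_j$ and $B_r=B_r(o_j)$. For $0\leq t<1$, set
\[
F^t=(E\cup B_{1-t})\cap B_{1+t},\qquad
G^t=E\sd F^t=(E\setminus B_{1+t})\cup(B_{1-t}\setminus E),\qquad h(t)=|G^t| .
\]
The function $h$ is absolutely continuous and nonincreasing, and $h(0)\to0$ as $j\to\infty$ by \eqref{eq:close}. Apply (c) to $E$ on $\partial B_{1+t}$ and to its complement on $\partial B_{1-t}$. For almost every $t$, the sets $F^t$ and $G^t$ divide the perimeter of $E$ between them, and each acquires the extra area $-h'(t)$ on the two spheres. That is,
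\begin{equation}\label{eq:cut}
P(F^t)+P(G^t)=P(E)-2h'(t).
\end{equation}
Let $\tau_j=8(h(0)/\omega)^{1/n}$, so that $\tau_j\to0$. We claim that some $t\in[0,\tau_j]$ satisfies
\begin{equation}\label{eq:goodcut}
P(F^t)+n\,h(t)\leq P(E).
\end{equation}
Suppose not. Then $h>0$ on $[0,\tau_j]$, because $h(t)=0$ means $F^t=E$. By \eqref{eq:cut}, $P(G^t)\leq nh-2h'$ almost everywhere on this interval. Lemma~\ref{lem:loc}, with $L=1$ and $\mu\leq h$, gives
\[
n\omega^{1/n}h^{m/n}\leq2\bigl(P(G^t)+(n+1)h\bigr)\leq(4n+2)h-4h' .
\]
Since $h\leq h(0)$ is small, the term $(4n+2)h$ is at most half of the left-hand side. Hence $(h^{1/n})'\leq-\omega^{1/n}/8$, and integration gives $h(\tau_j)\leq0$, a contradiction.

Let $F_j=F^t$ with $t$ as in \eqref{eq:goodcut}. It satisfies the required perimeter bound, and $B_{1-\tau_j}(o_j)\subset F_j\subset B_{1+\tau_j}(o_j)$.

\subsection{Balancing}
Let $p_j$ be a minimum point of $D_j(x)=\int_{F_j}d(x,y)\,dy$ on the closure of $B_1(o_j)$. In normal coordinates at $o_j$, the functions $D_j$ converge uniformly on the closed unit ball to $\int_{|y|<1}|x-y|\,dy$. The origin is the only minimum point of this limit, since for $x\neq0$ we have $|x-y|+|x+y|>2|y|$ for almost every $y$. Hence $d(p_j,o_j)\to0$, and $p_j$ is an interior minimum point for large $j$.

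For $y\neq p_j$, the gradient of $d(\cdot,y)$ at $p_j$ is $-\theta(y)$, where $\theta$ is the angular coordinate at $p_j$. Distance functions are $1$-Lipschitz, so we may differentiate under the integral sign, and we obtain $\int_{F_j}\theta\,d\mathrm{vol}=0$. Thus $F_j$ is balanced at $p_j$. Taking $\delta_j=\tau_j+d(p_j,o_j)$ completes the proof of Proposition~\ref{prop:trap}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
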